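\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\D}{\mathbb{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\ro}{\mathsf{P}}
\newcommand{\J}{\mathsf{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Einstein Killing scales by direct differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C18; Secondary 53C25, 70H33}

\begin{document}

\begin{abstract}
Gover, Kress and Leistner found an algebraic equation on tractors that decides whether a rank-two conformal Killing tensor on a conformally flat manifold is the trace-free part of a Killing tensor for a given Einstein metric of non-zero scalar curvature. We prove their theorem by differentiating the tensor three times in the Einstein scale. The proof needs no projective tractors, no prolongation of the Killing equation and no representation theory. It also gives the recent extension, due to Goodwin, Gover and Leistner, to Ricci-flat scales and to normal solutions on curved manifolds. To keep the paper self-contained, we construct the tractors that appear in the statement as well.
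\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\ge3$. A symmetric tensor $r_{ab}$ is a \emph{Killing tensor} if $\nabla_{(a}r_{bc)}=0$, that is, if $r(\dot\gamma,\dot\gamma)$ is constant along every geodesic $\gamma$. These tensors underlie separation of variables and second-order superintegrability \cite{KKM,GGK}. The trace-free part $k_{ab}$ of a Killing tensor satisfies
\begin{equation}\label{ck}
\nabla_{(a}k_{bc)}=g_{(ab}\rho_{c)}
\end{equation}
for a $1$-form $\rho$, necessarily $\rho_b=\frac{2}{n+2}\nabla^ak_{ab}$. Symmetric trace-free solutions of \eqref{ck} are \emph{conformal Killing tensors}. When $k_{ab}$ is given conformal weight $4$, this notion depends only on the conformal class. The metrics in the class have the form $\sigma^{-2}\bg$, where $\bg$ is the conformal metric and $\sigma$ is a scale, so one is led to the following problem.

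\medskip
\noindent\emph{Question:} For which scales $\sigma$ is a given conformal Killing tensor $k$ the trace-free part of a Killing tensor of $\sigma^{-2}\bg$?
\medskip

\noindent Such a $\sigma$ is called a \emph{Killing scale} for $k$. It is a \emph{local Killing scale} if the Killing tensor exists near each point where $\sigma\ne0$. Compute $\rho$ in the metric $g=\sigma^{-2}\bg$. Then \eqref{ck} gives the classical criterion (see for example \cite{REB})
\begin{equation}\label{grad}
k_{ab}-\kappa g_{ab}\ \text{ is Killing}\quad\Longleftrightarrow\quad\rho=\mathrm d\kappa .
\end{equation}
So $\sigma$ is a Killing scale precisely when $\rho$ is exact, and a local one precisely when $\rho$ is closed.

Gover, Kress and Leistner \cite{GKL} showed that, for Einstein scales on conformally flat manifolds, this differential condition is in fact algebraic. Their answer is expressed through the tractors in the next theorem. The notation is explained in Section~\ref{back-sec}.

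\begin{theorem}[{\cite[Theorem 1.2]{GKL}}]\label{prol}
On a conformally flat manifold, the formulae
\begin{equation}\label{WKk}
K_{BD}=X^AX^CW_{ABCD},\qquad k_{bd}=Z^B_bZ^D_dK_{BD}
\end{equation}
define bijections between
\begin{enumerate}[(a)]
\item parallel tractors $W_{ABCD}$ with Weyl symmetries,
\item symmetric trace-free tractors $K_{AB}$ of weight $2$ satisfying $X^AK_{AB}=0$ and $\D_{(A}K_{BC)}=0$,
\item conformal Killing tensors $k_{ab}$.
\end{enumerate}
\end{theorem}

The bijection between (a) and (c) is older; see \cite[Proposition 1]{Eastwood} and \cite{CSS}. One calls $K$ the \emph{half prolongation} and $W$ the \emph{full prolongation} of $k$. The purpose of this paper is to give a simple proof of the following result, which is the main theorem of \cite{GKL}.

\begin{theorem}[{\cite[Theorems 1.3 and 4.25]{GKL}}]\label{main}
Let $k$ be a conformal Killing tensor on a conformally flat manifold, with prolongations $K$ and $W$. Let $\sigma$ be an Einstein scale whose scale tractor $I_A=\D_A\sigma$ has $\iota:=I^AI_A\neq0$. The following are equivalent:
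\begin{enumerate}[(i)]
\item $\sigma$ is a Killing scale for $k$;
\item $I^AK_{AB}=\kappa I_B-\frac{\sigma}{2}\D_B\kappa$ for some density $\kappa$ of weight $2$;
\item $I^AW_{AB[CD}I_{E]}=0$.
\end{enumerate}
\end{theorem}

The proof in \cite{GKL} goes through projective geometry. It uses the prolongation of the Killing equation by projective tractors \cite{GL} and the identification of projective tractors with conformal tractors orthogonal to $I$ \cite{GM}. It then compares the projective and conformal prolongations, and determines which $W$ are trace-free parts of curvature tractors orthogonal to $I$.

We need none of these steps. Put $T=W(I,\cdot,\cdot,\cdot)$ and $N=\iota X-I$. In the Einstein scale one has $\nabla_aX=Z_a$ and $\nabla_aZ_b=g_{ab}N$. Starting from $k_{ab}=W(X,Z_a,X,Z_b)$, three uses of the product rule give
\[
\rho_b=2\,T(X,X,Z_b),\qquad
\nabla_{[a}\rho_{b]}=3\,T(X,Z_a,Z_b),\qquad
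\nabla^a\nabla_{[a}\rho_{b]}=3n\,T(X,N,Z_b).
\]
Since $N$ and the $Z_a$ span $I^\perp$, the form $\rho$ is closed exactly when $T(X,\cdot,\cdot)$ vanishes on $I^\perp$. This is (iii) contracted with $X^B$, and for a parallel tractor that contraction loses nothing. A further contraction of (iii) exhibits a primitive of $\rho$.

The closest work since \cite{GKL} is that of Goodwin, Gover and Leistner \cite{GGL}. They extend the criterion (iii) to null $I$ and to \emph{normal} conformal Killing tensors on curved manifolds, meaning those that come from a parallel $W$ by \eqref{WKk}. Our argument gives this extension too; see Proposition~\ref{local} and Corollary~\ref{global}. We compare with their method as it is described in their introduction: it uses BGG splitting operators, projective tractors and the trace-free map on tractors in $I^\perp$. They also treat higher rank and arbitrary scales, which we do not. For parallel $I$ and $W$, their criterion for arbitrary scales reduces to $T(X,Z_a,Z_b)=0$, so the test supplied by our second identity is already known. The point of the present proof is the third identity, which shows that this one component controls all of (iii).

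Some other ingredients are borrowed. The primitive $\kappa=\iota^{-1}K(I,I)$, and the idea of obtaining (ii) by contracting (iii), come from \cite{GKL}. Computing with $X$ as though it were a position vector is standard in the ambient descriptions of Killing and conformal Killing tensors \cite{Schoebel,Eastwood}.

Section~\ref{back-sec} collects the tractor calculus we use. Section~\ref{prol-sec} proves Theorem~\ref{prol}, so that no result of \cite{GKL} or \cite{GGL} is assumed. Theorem~\ref{main} is proved in Section~\ref{main-sec}, which can be read directly after Section~\ref{back-sec}.

\section{Conformal tractor calculus}\label{back-sec}

This section is standard; see \cite{BEG,GP}. The only facts we take from these sources without proof are the existence and conformal invariance of the objects defined by \eqref{metric}--\eqref{D}.

\subsection{Notation and conventions}
Throughout, $(M,\cc)$ is a connected conformal manifold of dimension $n\ge3$ and arbitrary signature. Conformal flatness is meant locally. The standard tractor bundle $\cT$ has rank $n+2$. It carries a connection $\nabla$, a parallel metric $h$, which we use to identify $\cT$ with its dual, and a canonical section $X$ of weight $1$. A metric $g\in\cc$ trivialises the density bundles and splits $\cT$ by means of tractors $X,Z_a,Y$. Their only non-zero inner products are $h(X,Y)=1$ and $h(Z_a,Z_b)=g_{ab}$, so
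\begin{equation}\label{metric}
h^{-1}=X\otimes Y+Y\otimes X+Z^a\otimes Z_a .
\end{equation}
A change of $g$ alters the weight $1$ tractor $Z_a$ by a multiple of $X$. Let $\ro_{ab}$ be the Schouten tensor of $g$ and $\J$ its trace. The tractor connection, coupled to the Levi-Civita connection, is given by
\begin{equation}\label{conn}
\nabla_aX=Z_a,\qquad\nabla_aZ_b=-\ro_{ab}X-g_{ab}Y,\qquad\nabla_aY=\ro_a{}^bZ_b .
\end{equation}

We often write contractions as arguments, as in $W(p,q,u,v)=W_{ABCD}p^Aq^Bu^Cv^D$. We say that $W$ has \emph{Weyl symmetries} if it is skew in $AB$ and in $CD$, is totally trace-free, and satisfies the Bianchi identity $W_{A[BCD]}=0$. It then also satisfies $W_{ABCD}=W_{CDAB}$.

\subsection{The Thomas-$\D$ operator}
For a tractor field $V$ of weight $w\ge0$, put $c=n+2w-2>0$ and $\Delta=\nabla^a\nabla_a$. The operator
\begin{equation}\label{D}
\D_AV=wY_AV+Z_A^a\nabla_aV-\tfrac1cX_A(\Delta+w\J)V
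\end{equation}
is conformally invariant and lowers the weight by one. Clearly $X^A\D_AV=wV$. If $w=0$, then $\D_AV=0$ exactly when $V$ is parallel.

If $Q$ is a parallel tractor, then
\begin{equation}\label{DX}
\D_A(X^BQ_{B\cdots})=Q_{A\cdots},\qquad
\D_A(X^BX^CQ_{BC\cdots})=2X^BQ_{AB\cdots},
\end{equation}
where the second formula assumes that $Q$ is symmetric and trace-free in $BC$. Indeed, \eqref{conn} gives $(\Delta+\J)X=-nY$. In the second case we also have $Q(Z^a,Z_a)=-2Q(X,Y)$, and hence $(\Delta+2\J)\big(Q(X,X)\big)=-2(n+2)Q(X,Y)$. Both formulae now follow from \eqref{D} and \eqref{metric}.

On a conformally flat manifold, for $w\ge1$,
\begin{equation}\label{DD}
\D_A\D_BV=\D_B\D_AV,\qquad\D^A\D_AV=0 .
\end{equation}
To see this, choose $g$ flat near a point. Then covariant derivatives commute, and the coefficients of $\D_A\D_BV$ with respect to $(Y,Z,X)$ are
\[
\begin{pmatrix}
w(w-1)V&(w-1)\nabla_bV&-\frac{w-1}{c}\Delta V\\[1mm]
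(w-1)\nabla_aV&\nabla_a\nabla_bV-\frac1cg_{ab}\Delta V&-\frac1c\nabla_a\Delta V\\[1mm]
-\frac{w-1}{c}\Delta V&-\frac1c\nabla_b\Delta V&\frac{1}{c(c-2)}\Delta^2V
\end{pmatrix}.
\]
This array is symmetric and has zero $h$-trace. We use \eqref{DD} only in Section~\ref{prol-sec}.

\subsection{Einstein scales}
A \emph{scale} is a density $\sigma$ of weight $1$ for which $M_\sigma=\{\sigma\ne0\}$ is dense. Its \emph{scale tractor} is $I_A=\D_A\sigma$, so that $\sigma=I(X)$. To work \emph{in the scale $\sigma$} is to use the metric $g=\sigma^{-2}\bg$ on $M_\sigma$. Our statements are unchanged when $(\sigma,I)$ is replaced by $(-\sigma,-I)$, so on any component of $M_\sigma$ we may assume $\sigma>0$. Then $\sigma$ is trivialised to $1$, and
\[
I=Y-\tfrac{\J}{n}X,\qquad\iota:=I^AI_A=-\tfrac{2\J}{n},\qquad
\nabla_aI=\big(\ro_{ab}-\tfrac{\J}{n}g_{ab}\big)Z^b-\tfrac1n(\nabla_a\J)X .
\]
Thus $I$ is parallel if and only if $g$ is Einstein, and we then call $\sigma$ an \emph{Einstein scale}. By \eqref{DX}, each non-zero parallel $I$ equals $\D\sigma$ for $\sigma=I(X)$, and this $\sigma$ cannot vanish on an open set. So Einstein scales correspond bijectively to non-zero parallel tractors. With this bijection, Theorem~\ref{main} becomes the correspondence stated in \cite[Theorem 1.3]{GKL}.

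In an Einstein scale, put $N=\iota X-I=-Y-\frac{\J}{n}X$. Then \eqref{conn} and \eqref{metric} read
\begin{equation}\label{frame}
\nabla_aX=Z_a,\qquad\nabla_aZ_b=g_{ab}N,\qquad
Z^a\otimes Z_a=h^{-1}+X\otimes N-I\otimes X .
\end{equation}
We have $I(Z_a)=I(N)=0$, and $N$ is independent of the $Z_a$. Therefore, whether or not $\iota$ vanishes,
\begin{equation}\label{perp}
I^\perp=\operatorname{span}(Z_a,N).
\end{equation}

\section{Prolongation of the conformal Killing equation}\label{prol-sec}

Here we prove Theorem~\ref{prol}. The route $k\mapsto K\mapsto\D\D K$ is that of \cite{GKL}. We shorten it by using one lemma twice, first to construct $K$ and then to show that $\D_{(A}K_{BC)}$ vanishes.

\subsection{The half prolongation}
Let $S$ be a symmetric trace-free tractor field of rank $\ell\ge2$ and weight $w\ge1$ with $X^AS_{A\cdots}=0$. The symmetric trace-free tensor $s=S(Z,\dots,Z)$ has weight $w+\ell$ and does not depend on $g$. If in addition $\D^AS_{A\cdots}=0$, we call $S$ a \emph{lift} of $s$. This is a version of the usual insertion of tensors into tractors; see for example \cite{BGW}.

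\begin{lemma}\label{lift}
Each symmetric trace-free tensor of rank $\ell$ and weight $w+\ell$ has exactly one lift $S$. It satisfies $X^A\D_BS_{A\cdots}=-S_{B\cdots}$.
\end{lemma}

\begin{proof}
Fix $g\in\cc$. Let $S$ be symmetric and trace-free with $X^AS_{A\cdots}=0$, and put
\[
U_{\cdots}=(w-1)Y^AS_{A\cdots}+Z^A_a\nabla^aS_{A\cdots}.
\]
Applying $\nabla_b$ and $\Delta$ to $X^AS_{A\cdots}=0$ gives
\[
X^A\nabla_bS_{A\cdots}=-Z^A_bS_{A\cdots},\qquad
X^A\Delta S_{A\cdots}=c\,Y^AS_{A\cdots}-2U_{\cdots}.
\]
Substituting these into \eqref{D}, we get
\[
\D^AS_{A\cdots}=\big(1+\tfrac2c\big)U_{\cdots},\qquad
X^A\D_BS_{A\cdots}=-S_{B\cdots}+\tfrac2cX_BU_{\cdots}.
\]
So $S$ is a lift exactly when $U=0$, and the last claim follows.

Let $s^{(j)}$ be the contraction of $S$ with $j$ copies of $Y$ and $\ell-j$ copies of $Z$. Giving $S$ amounts to giving arbitrary symmetric trace-free tensors $s^{(0)},\dots,s^{(\ell)}$. We have $U(X,\dots)=-S(Z_a,Z^a,\dots)=0$. For $1\le j\le\ell$, the product rule and \eqref{conn} show that the contraction of $U$ with $j-1$ copies of $Y$ and $\ell-j$ copies of $Z$ is
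\[
(n+w+\ell-j-1)\,s^{(j)}_{\cdots}+\nabla^as^{(j-1)}_{a\cdots}-(j-1)\,\ro^{ab}s^{(j-2)}_{ab\cdots}.
\]
The first coefficient is positive, and the other two terms are symmetric and trace-free. Hence, for any $s^{(0)}$, the equation $U=0$ can be solved in exactly one way for $s^{(1)},\dots,s^{(\ell)}$ in turn.
\end{proof}

\begin{proposition}\label{half}
On a conformally flat manifold, let $K$ be the lift of a symmetric trace-free tensor $k_{ab}$ of weight $4$. Then $S_{ABC}=\D_{(A}K_{BC)}$ is the lift of the trace-free part of $\nabla_{(a}k_{bc)}$. In particular, $k$ is conformal Killing if and only if $S=0$.
\end{proposition}

\begin{proof}
The trace of $S$ is $\frac23\D^AK_{AC}=0$. Lemma~\ref{lift} gives $3X^AS_{ABC}=2K_{BC}-2K_{BC}=0$, and \eqref{DD} gives $3\D^AS_{ABC}=2\D_{(B}\D^AK_{C)A}=0$. So $S$ is the lift of
\[
S(Z_a,Z_b,Z_c)=\nabla_{(a}k_{bc)}+2g_{(ab}K(Y,Z_{c)}).
\]
This tensor is trace-free, so it is the trace-free part of $\nabla_{(a}k_{bc)}$. The last assertion follows from the uniqueness of lifts.
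\end{proof}

Any $K$ as in Theorem~\ref{prol}(b) is a lift, as one sees by taking the trace of $\D_{(A}K_{BC)}=0$. Hence Proposition~\ref{half} gives the bijection between (b) and (c).

\subsection{The full prolongation in the conformally flat case}

\begin{proof}[Proof of Theorem~\ref{prol}]
It remains to relate (a) and (b). Given $K$ as in (b), put $L=\D\D K$ and $L'=\D\D\D K$. We separate the two arguments belonging to $K$ by a semicolon. By \eqref{DD}, both tractors are symmetric on each side of the semicolon, and $L$ is totally trace-free. Both vanish when symmetrised over their last three arguments. For $L'$ this gives
\begin{gather*}
L'(q,q,p;p,p)=0,\qquad L'(p,q,q;p,p)+2L'(p,q,p;p,q)=0,\\
L'(p,p,p;q,q)+2L'(p,p,q;p,q)=0 .
\end{gather*}
Hence $L'(p,p,p;q,q)=0$ for all $p,q$. So $L'=0$, and $L$, which has weight $0$, is parallel.

For $L$ the same property gives $L(p,p;q,q)=-2L(p,q;p,q)=L(q,q;p,p)$, so $L$ is symmetric under exchange of its two pairs. Therefore
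\begin{equation}\label{Wdef}
W(p,q,u,v)=\tfrac13\big(L(p,u;q,v)-L(p,v;q,u)\big)
\end{equation}
is skew in $p,q$ as well as in $u,v$. It is parallel and trace-free, and its cyclic sum over $q,u,v$ cancels in pairs. Finally,
\[
W(X,q,X,q)=\tfrac12L(X,X;q,q)=K(q,q),
\]
because $X^A\D_A$ is multiplication by the weight.

Conversely, let $W$ be as in (a) and define $K$ by \eqref{WKk}. Then $K$ is symmetric, trace-free and annihilated by $X$. By \eqref{DX},
\[
\D_CK_{BD}=X^A(W_{ABCD}+W_{CBAD}),\qquad\D_A\D_CK_{BD}=W_{ABCD}+W_{CBAD}.
\]
The first formula gives $\D_{(C}K_{BD)}=0$. The second, with the Bianchi identity, shows that \eqref{Wdef} recovers $W$ from $K$.
\end{proof}

\begin{remark}
Our $K$ is the half prolongation of \cite{GKL}, which is characterised there by the same equations as a lift. The full prolongation of \cite{GKL} is $\D_A\D_CK_{BD}$ skewed over $AB$ and over $CD$. By \eqref{Wdef} it equals $\frac32W$, and this factor has no effect on Theorem~\ref{main}.
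\end{remark}

\section{Einstein Killing scales}\label{main-sec}

In this section $(M,\cc)$ need not be conformally flat. We fix a parallel tractor $W$ with Weyl symmetries and define $K$ and $k$ by \eqref{WKk}. We also fix an Einstein scale $\sigma$ with scale tractor $I$, possibly null, and set
\[
T_{BCD}=I^AW_{ABCD},\qquad\Phi_{BCDE}=T_{B[CD}I_{E]}.
\]
Both tractors are parallel, and condition (iii) of Theorem~\ref{main} is $\Phi=0$.

\subsection{Three derivatives in the Einstein scale}

\begin{lemma}\label{three}
In the scale $\sigma$, put $\rho_b=2\,T(X,X,Z_b)$ and $\omega_{ab}=T(X,Z_a,Z_b)$. Then
\[
\nabla_{(a}k_{bc)}=g_{(ab}\rho_{c)},\qquad
\nabla_{[a}\rho_{b]}=3\,\omega_{ab},\qquad
\nabla^a\omega_{ab}=n\,T(X,N,Z_b).
\]
\end{lemma}

\begin{proof}
We differentiate using \eqref{frame}. Since $k_{bc}=W(X,Z_b,X,Z_c)$ and $W(X,N,\cdot,\cdot)=T(X,\cdot,\cdot)$, we have
\[
\nabla_ak_{bc}=W(Z_a,Z_b,X,Z_c)+W(X,Z_b,Z_a,Z_c)+\tfrac12g_{ab}\rho_c+\tfrac12g_{ac}\rho_b .
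\]
Symmetrising removes the first two terms and gives the first identity. Next,
\[
\tfrac12\nabla_a\rho_b=T(Z_a,X,Z_b)+\omega_{ab}+g_{ab}T(X,X,N).
\]
The Bianchi identity gives $T(Z_a,X,Z_b)-T(Z_b,X,Z_a)=\omega_{ab}$, and the second identity follows. Finally,
\[
\nabla^a\omega_{ab}=T(Z^a,Z_a,Z_b)+n\,T(X,N,Z_b)+T(X,Z_b,N).
\]
As $T$ is trace-free and $T(I,\cdot,\cdot)=0$, the last formula of \eqref{frame} turns the first term into $T(X,N,Z_b)$. This cancels the third term.
\end{proof}

\subsection{The algebraic criterion}

\begin{proposition}\label{local}
The scale $\sigma$ is a local Killing scale for $k$ if and only if $\Phi=0$.
\end{proposition}

\begin{proof}
By \eqref{grad} and the first two identities of Lemma~\ref{three}, $\sigma$ is a local Killing scale if and only if $T(X,Z_a,Z_b)=0$ on $M_\sigma$. By the third identity, this forces $T(X,N,Z_b)=0$. In view of \eqref{perp}, the condition is therefore that the $2$-form $T(X,\cdot,\cdot)$ vanishes on $I^\perp$.

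A $2$-form vanishes on the kernel of a non-zero $1$-form exactly when their wedge product is zero. So the condition is $X^B\Phi_{BCDE}=0$ on $M_\sigma$, or by continuity on $M$. This is equivalent to $\Phi=0$, because $\D_A(X^B\Phi_{BCDE})=\Phi_{ACDE}$ by \eqref{DX}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\Rightarrow$(iii). This follows from Proposition~\ref{local}.

(iii)$\Rightarrow$(ii). Define a density of weight $2$ on $M$ by $\kappa=\iota^{-1}W(I,X,I,X)$. The tractor $W(I,\cdot,I,\cdot)$ is parallel, symmetric and trace-free, so \eqref{DX} gives $\iota\,\D\kappa=2\,T(X,I,\cdot)$. We also have $K(I,\cdot)=-T(X,X,\cdot)$. Hence, for every tractor $v$,
\begin{align*}
3\,\Phi(X,I,X,v)&=T(X,I,X)\,I(v)+\sigma\,T(X,v,I)+\iota\,T(X,X,v)\\
&=\iota\,v^B\big(\kappa I_B-\tfrac{\sigma}{2}\D_B\kappa-I^AK_{AB}\big).
\end{align*}
So $\Phi=0$ implies (ii).

(ii)$\Rightarrow$(i). Work in the scale $\sigma$ and contract (ii) with $Z^B_b$. The result is $-\frac12\rho_b=-\frac12\nabla_b\kappa$. By \eqref{grad}, the tensor $k_{ab}-\kappa g_{ab}$ is Killing.
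\end{proof}

\subsection{Null scale tractors and the dimension count}
Proposition~\ref{local} is the local part of the extension of Theorem~\ref{main} obtained in \cite{GGL}. The global part is as follows.

\begin{corollary}\label{global}
Suppose there is a parallel tractor $H$ with $I(H)=1$. Then $\sigma$ is a Killing scale for $k$ if and only if $\Phi=0$.
\end{corollary}

\begin{proof}
Necessity follows from Proposition~\ref{local}. Suppose $\Phi=0$ and put $\kappa=T(X+\sigma H,H,X)$, which is unchanged when the signs of $\sigma$, $I$ and $H$ are all reversed. In the scale $\sigma$, both $X-H$ and $Z_b$ lie in $I^\perp$, so $T(\cdot,H,Z_b)=T(\cdot,X,Z_b)$. Using the Bianchi identity, we find
\[
\nabla_b\kappa=T(Z_b,H,X)+T(X+H,H,Z_b)=2\,T(X,H,Z_b)+T(H,H-X,Z_b)=\rho_b .
\]
Now apply \eqref{grad}.
\end{proof}

We finish with the dimension formula of \cite[Corollary 1.4]{GKL}. Simple connectivity is assumed so that every tractor at a point extends to a parallel one.

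\begin{corollary}
Let $M$ be conformally flat and simply connected, and let $\sigma$ be an Einstein scale with $\iota\ne0$. The conformal Killing tensors having $\sigma$ as a Killing scale form a vector space of dimension $\frac{n(n+1)^2(n+2)}{12}-1$.
\end{corollary}

\begin{proof}
By Theorems~\ref{prol} and~\ref{main}, we must count the solutions $W$ of (iii) in a single fibre $\mathbb RI\oplus I^\perp$. Condition (iii) says that $W(I,p,u,v)=0$ for $p,u,v\in I^\perp$. An algebraic curvature tensor with this property amounts to an algebraic curvature tensor $R$ on $I^\perp$ together with a symmetric form $B=W(I,\cdot,I,\cdot)$ on $I^\perp$. It is trace-free exactly when $B=-\iota\operatorname{Ric}(R)$ and $\operatorname{tr}B=0$. So the solutions correspond to those $R$ with zero scalar curvature. These form a hyperplane in a space of dimension $m^2(m^2-1)/12$, where $m=n+1$.
\end{proof}

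\end{document}
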